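\documentclass{amsart}
\usepackage{amssymb}

\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]

\title{Coloured triangulations of manifolds in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coloured triangulations are the spaces encoded by the Feynman graphs of coloured tensor models. Those that are $d$-manifolds grow like $n^{\alpha_d n}$ with the number $n$ of simplices, and Chapuy and Perarnau conjectured that $\alpha_d\to0$. We show that $\alpha_d$ has a limit in $[0,\infty]$, equal to the supremum of the corresponding exponents for spheres. Hence the conjecture holds if and only if every sphere has $n^{o(n)}$ triangulations, and we show that in this case $\alpha_d=1/(2d)$ for all $d\geq3$. We do not decide the conjecture itself. Unconditionally, we improve the known upper bound on $\alpha_d$ for all $d\geq5$, and we obtain a bound independent of $d$ for graphs of bounded mean edge multiplicity.
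\end{abstract}

\maketitle

{\small\noindent\textbf{Keywords.} coloured graphs, triangulated spheres, growth exponents, dipoles}

\section{Introduction and motivation}

Regular edge-coloured graphs play in dimension $d$ the role that maps play in dimension $2$: they encode gluings of $d$-simplices, and they index the perturbative expansion of coloured tensor models. For $d\geq3$ most gluings are not manifolds, and counting under a topological constraint is difficult. The best known problem of this kind asks whether the $d$-sphere has only exponentially many triangulations with $n$ simplices. It was studied by Durhuus and Jonsson~\cite{DJ} and is often called \emph{Gromov's question}~\cite{Gr} (see~\cite{BZ} for a large class of exponential size, and~\cite{DP} for recent reformulations in dimension $3$).

Following work of Rivasseau~\cite{Ri}, Chapuy and Perarnau~\cite{CP} considered a weaker constraint. Let $M_d(n)$ be the number of coloured triangulations of orientable topological $d$-manifolds with $n$ labelled simplices, and let
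$$
\alpha_d:=\limsup_{n\to\infty}\frac{\log (M_d(n)/n!)}{n\log n}.
$$
They proved that $\alpha_3=1/6$, that $1/8\leq\alpha_4\leq1/3$, and that
\begin{equation}\label{eq:CP}
\frac1{2d}\leq\alpha_d\leq\frac16+\frac{3(d-3)}{20}\qquad(d\geq5).
\end{equation}
They conjectured that $\alpha_d\to0$ as $d\to\infty$.

In this paper we determine the limit of $\alpha_d$ in terms of spheres. If $\tau_d$ denotes the analogous exponent for triangulations of the $d$-sphere, then
$$
\lim_{d\to\infty}\alpha_d=\sup_d\tau_d
$$
(Proposition~\ref{prop:limit}). The conjecture is therefore equivalent to a weak form of Gromov's question, namely that $\tau_d=0$ for all $d$. Moreover, if $\alpha_d$ is not bounded away from zero, then the lower bound in~\eqref{eq:CP} is exact in every dimension (Corollary~\ref{coro:dicho}).

This falls short of a proof of the conjecture, since we do not determine $\sup_d\tau_d$. We do obtain three bounds that need no hypothesis on spheres. The exponent is exactly $1/(2d)$ when the vertex links are taken from a family of exponential size containing the melonic spheres (Corollary~\ref{coro:exp}). It is at most $776\mu$, whatever the dimension, when the edges of the graph have mean multiplicity at most $\mu$ (Proposition~\ref{prop:mult}). Finally, with no restriction at all, we improve the upper bound in~\eqref{eq:CP} for every $d\geq5$, lowering its slope from $3/20$ to $1/8$ (Proposition~\ref{prop:slope}). It is remarked in~\cite{CP} that the Dehn--Sommerville equations seem to give no such improvement. Our additional input is the nonnegativity of the $h$-vector.

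\section{Preliminaries}

Throughout, $n$ is even, and the constants $K,K'$ may depend on the dimension but not on $n$.

\subsection{Coloured graphs and triangulations}\label{sec:def}
A \emph{coloured graph of dimension $d$} is a multigraph with black and white vertices, whose edges join black to white and carry colours in $\{0,\dots,d\}$, each vertex meeting one edge of each colour. We write $va$ for the neighbour of the vertex $v$ along the colour $a$. For a set $I$ of colours, an \emph{$I$-residue} is a connected component of the spanning subgraph formed by the edges with colour in $I$, and $\kappa_I$ is the number of $I$-residues. A residue with $r$ colours is regarded as a coloured graph of dimension $r-1$. Residues with two colours are cycles, called \emph{faces}, and residues with $d$ colours are called \emph{links}.

The complex $X(G)$ has one $d$-simplex, with vertices coloured $0,\dots,d$, for each vertex of $G$. An edge of colour $a$ glues two simplices along their facets opposite to $a$, respecting colours. We use the following standard description, see~\cite[Sec.~2]{CP}. For $|I|\leq d$, the $I$-residues $R$ correspond to the cells $c$ of $X(G)$ whose vertices carry the colours not in $I$. In the barycentric subdivision, which is a simplicial complex, the link of the barycentre of $c$ is the join $\partial c*X(R)$. Every interior point of $c$ has a neighbourhood homeomorphic to the cone over this join. (Here $X(R)$ is empty for $|I|=0$, and is a pair of points for $|I|=1$.)

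\subsection{Manifolds, spheres and homology spheres}
We consider three families of connected coloured graphs of dimension $d$:
\begin{itemize}
\item $\cM_d$, where $X(G)$ is a topological manifold;
\item $\cS_d$, where $X(G)$ is homeomorphic to the sphere $S^d$;
\item $\cH_d$, where for every residue $R$ with $r\geq1$ colours, including $G$ itself, $X(R)$ has the integral homology of $S^{r-1}$.
\end{itemize}
As in~\cite{CP}, triangulations are not required to be piecewise linear.

\begin{claim}\label{claim:links}
All links of a graph in $\cM_d$ belong to $\cH_{d-1}$. In particular $\cS_d\subset\cH_d$.
\end{claim}
\begin{proof}
Let $R$ be a residue with $r$ colours, $1\leq r\leq d$, and let $x$ be the barycentre of the corresponding cell $c$. Since $\partial c*X(R)$ is the $(d-r)$-fold suspension of $X(R)$, we have
$$
H_j(X(G),X(G)\setminus x)\cong\widetilde H_{j-1-(d-r)}(X(R)).
$$
In a manifold the left-hand side is $\mathbb Z$ for $j=d$ and is zero otherwise.
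\end{proof}

\subsection{Growth exponents}
A graph is \emph{rooted} if it is connected and has a marked vertex. An isomorphism between connected coloured graphs is determined by the image of one vertex, so a rooted graph has no nontrivial automorphism. For a family $\cF$ of connected coloured graphs, let $|\cF|_n$ be the number of its rooted members with $n$ vertices, up to isomorphism. The \emph{exponent} of $\cF$ is $\limsup_n \log|\cF|_n/(n\log n)$.

\begin{claim}\label{claim:lists}
Assume that $|\cF|_m\leq K^mm^{\theta m}$ for all $m$, where $\theta\geq0$. Then there are at most $(2K)^nn^{\theta n}$ ordered lists of rooted members of $\cF$ with $n$ vertices in total.
\end{claim}
\begin{proof}
There are at most $2^n$ choices for the sizes $m_i$, and $\prod_iK^{m_i}m_i^{\theta m_i}\leq K^nn^{\theta n}$.
\end{proof}

The number of members of $\cF$ with $n$ labelled vertices is $(n-1)!\,|\cF|_n$, and by Claim~\ref{claim:lists} allowing several components does not change a nonnegative exponent. Hence $\alpha_d$ is the exponent of $\cM_d$. We let $\tau_d$ and $\sigma_d$ be the exponents of $\cS_d$ and $\cH_d$. They are nonnegative, since both families are infinite.

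\begin{rk}\label{rk:simplicial}
The barycentric subdivision of a simplicial $d$-sphere, coloured by dimension, is a coloured triangulation which determines that sphere. Conversely, a coloured triangulation is determined by its barycentric subdivision, once each vertex is decorated with the colour set of its cell. Subdivision multiplies the size by $(d+1)!$. Hence $\tau_d=0$ if and only if $S^d$ has $n^{o(n)}$ simplicial triangulations with $n$ facets, and likewise for exponential bounds.
\end{rk}

\section{From homology spheres to spheres}

Given a connected coloured graph $G$ of dimension $k\geq1$, let $G^+$ be obtained by adding an edge of colour $k+1$ parallel to each edge of colour $k$. This operation is injective and does not change the number of vertices.

\begin{prop}\label{prop:susp}
If $G\in\cH_k$, then $G^+\in\cH_{k+1}$. If moreover $k\geq3$, then $G^{++}\in\cS_{k+2}$. Hence $\sigma_k\leq\sigma_{k+1}$ for $k\geq1$, and $\sigma_k\leq\tau_{k+2}$ for $k\geq3$.
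\end{prop}

We need the following fact, which is classical in crystallization theory.

\begin{lem}\label{lem:susp}
The space $X(G^+)$ is the suspension of $X(G)$.
\end{lem}
\begin{proof}
Each simplex of $X(G^+)$ is the join of a simplex $F$, with colours $0,\dots,k-1$, and of an edge $[x,y]$, with colours $k,k+1$. Let $z$ be the midpoint of this edge. The simplex is the union of the two cones over $F*z$ with apexes $x$ and $y$. The simplices $F*z$ are glued according to $G$, with $z$ playing the role of the vertex of colour $k$. The gluings of colours less than $k$, together with those of colour $k+1$, assemble the cones with apex $x$ into the cone over $X(G)$; all the apexes are identified because $G$ is connected. The same holds for $y$, with the colour $k$ in place of $k+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:susp}]
A residue of $G^+$ that uses at most one of the colours $k,k+1$ is a residue of $G$, up to renaming a colour. A residue that uses both is either a face of length $2$, or is $R^+$ for a residue $R$ of $G$. Hence $G^+\in\cH_{k+1}$ by Lemma~\ref{lem:susp}.

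Now let $k\geq3$. Since $G^{++}\in\cH_{k+2}$, the space $X=X(G^{++})$ is a polyhedral homology manifold of dimension $k+2\geq5$. By the theorem of Cannon and Edwards~\cite{Ca,Ed} (see also~\cite[Sec.~10.4]{Da}), a simplicial homology manifold of dimension at least $5$ is a topological manifold if all its vertex links are simply connected. We check this condition in the barycentric subdivision, for the link $\partial c*X(R)$.
\begin{itemize}
\item If $c$ is a vertex, then $R$ contains at least two of the three parallel colours. By Lemma~\ref{lem:susp}, $X(R)$ is the suspension of a connected complex.
\item If $c$ is an edge, then the link is the suspension of the connected complex $X(R)$.
\item If $2\leq\dim c\leq k+1$, then the link is the join of a connected complex and a nonempty one.
\item If $\dim c=k+2$, then the link is $S^{k+1}$.
\end{itemize}
In each case it is simply connected. So $X$ is a closed manifold. It has the homology of $S^{k+2}$, and it is simply connected, being the suspension of a connected complex. By the topological Poincar\'e theorem in dimension at least $5$~\cite{Ne}, it is a sphere.
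\end{proof}

\section{From links to manifolds}

Let $d\geq3$, and let $\cC$ be a family of connected coloured graphs of dimension $d-1$, closed under permutation of the colours. Denote by $\cG(\cC)$ the family of connected coloured graphs of dimension $d$ with all links in $\cC$. This section is devoted to the following statement, which involves no topology.

\begin{prop}\label{prop:glue}
Assume that $|\cC|_m\leq K^mm^{\theta m}$ for all $m$, where $\theta\geq0$. Then there is a constant $K'$ such that $|\cG(\cC)|_n\leq (K')^nn^{\theta'n}$ for all $n$, where
$$
\theta'=\min\Big(\frac1{2d}+2\theta,\ \frac{d\theta+1/2}{d-1}\Big).
$$
\end{prop}

The first bound, proved in Section~\ref{sec:first}, has the right constant term. The second one, proved in Section~\ref{sec:second}, has the right dependence on $\theta$ when $d$ is large.

\subsection{Removal of dipoles}
The next inequality is known in the theory of tensor models~\cite{Gu}. We include a proof, by the dipole moves of~\cite{FG}.

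\begin{lem}\label{lem:dipole}
Let $R$ be a connected coloured graph with $m$ vertices and at least $3$ colours. For each colour $j$, let $r_j$ be the number of components left after deleting the edges of colour $j$. Then $\sum_j(r_j-1)\leq m/2-1$.
\end{lem}
\begin{proof}
Observe first that a residue with at least one colour stays connected and nonempty when a vertex $u$ is deleted. Indeed, any two neighbours $ua$ and $ub$ are joined by the rest of the $\{a,b\}$-face through $u$.

We use induction on $m$. There is nothing to prove if all $r_j$ equal $1$. Otherwise some edge $\{u,v\}$, of colour $j$ say, joins two distinct components of $R$ deprived of the colour $j$. No other edge joins $u$ and $v$. Delete $u$ and $v$, and for each $a\neq j$ join $ua$ to $va$ by an edge of colour $a$.

For any nonempty set $I$ of colours with $j\notin I$, the $I$-residues of $u$ and $v$ are distinct. By the observation, what is left of them becomes a single $I$-residue. Consequently, what is left of the $(I\cup\{j\})$-residue of $u$ is connected and nonempty. So the new graph is connected, and $r_j$ has decreased by one. For $i\neq j$, the number $r_i$ is unchanged: take for $I$ the set of colours other than $i$ and $j$, which is nonempty. As $m$ has decreased by $2$, the result follows.
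\end{proof}

\subsection{Proof of the first bound}\label{sec:first}
Let $G\in\cG(\cC)$ be rooted, with $n$ vertices. Let $A$ be $G$ deprived of the colour $0$, and let $a$ be its number of components. For $1\leq j\leq d$, let $e_j$ be the number of components of $G$ deprived of the colours $0$ and $j$. Lemma~\ref{lem:dipole}, applied to each component of $A$, gives $\sum_{j=1}^d(e_j-a)\leq n/2$. We fix $j$ such that
$$
e_j-a\leq\frac n{2d}.
$$

Let $B$ be $G$ deprived of the colour $j$, and let $b\geq1$ be its number of components. Call \emph{hinges} the components of $G$ deprived of both $0$ and $j$. Each hinge lies in one component of $A$ and in one component of $B$. The hinges are thus the edges of a bipartite multigraph $\Gamma$, whose nodes are the components of $A$ and of $B$. It is connected, because every edge of $G$ belongs to $A$ or to $B$. Choose a spanning tree $T$ of $\Gamma$. The number of hinges outside $T$ is
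$$
\rho=e_j-a-b+1\leq\frac{n}{2d}.
$$

Mark one vertex in each hinge. Root $T$ at the component of $A$ that contains the root of $G$, and root this component at that vertex. Root every other node at the marked vertex of the hinge leading to its parent. For each rooted member of $\cC$ we fix once and for all an order of its vertices. This orders the children of each node, and hence defines a depth-first traversal of $T$. We record:
\begin{enumerate}
\item[(i)] the colour $j$;
\item[(ii)] the list of rooted components of $A$, and that of $B$, in the order of the traversal;
\item[(iii)] in each of these components, the marked vertices of the hinges leading to children, and the marked vertices of the hinges outside $T$;
\item[(iv)] the bijection between the $\rho$ marks of the latter kind in $A$ and those in $B$.
\end{enumerate}

These data determine $G$. Indeed, (ii) and (iii) let us replay the traversal: at each mark leading to a child, we attach the first unused component of the other list by its root. Together with (iv), this tells us, for every hinge, the position of its marked vertex in $A$ and in $B$. A hinge is connected, so the identification of its two copies is then forced. We thus recover the bijection between the vertices of $A$ and those of $B$, and hence $G=A\cup B$.

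By Claim~\ref{claim:lists}, the number of possible records is at most
$$
d\cdot\big((2K)^nn^{\theta n}\big)^2\cdot3^{2n}\cdot n^{n/(2d)},
$$
which is the first bound.

\subsection{Proof of the second bound}\label{sec:second}
Let $p=n/2$. Once its edges of colour $0$ are numbered from $1$ to $p$, a coloured graph of dimension $d$ is the same thing as a $d$-tuple of permutations of $\{1,\dots,p\}$, one for each nonzero colour. Let $\Omega$ be the set of tuples arising from $\cG(\cC)$. Giving the number $1$ to the edge of colour $0$ at the root, we see that $|\Omega|\geq\frac12(p-1)!\,|\cG(\cC)|_n$.

Let $\Omega_i$ be the image of $\Omega$ under the deletion of the $i$th coordinate. Its elements describe graphs whose components are in $\cC$. Hence $|\Omega_i|\leq p!\,(2K)^nn^{\theta n}$ by Claim~\ref{claim:lists}. The Loomis--Whitney inequality~\cite{LW} states that $|\Omega|^{d-1}\leq\prod_{i=1}^d|\Omega_i|$ for any finite subset $\Omega$ of a product of $d$ sets. Therefore
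$$
|\cG(\cC)|_n\leq n\,(p!)^{1/(d-1)}\big((2K)^nn^{\theta n}\big)^{d/(d-1)}.
$$
Since $p!\leq n^{n/2}$, this completes the proof of Proposition~\ref{prop:glue}.

\subsection{Links from a family of exponential size}
Recall that a coloured graph is \emph{melonic} if it reduces to the graph with two vertices by repeatedly removing a pair of vertices joined by all colours but one, and merging the two pending edges. Melonic graphs encode spheres. The lower bound of~\cite{CP} comes from a family of at least $K^{-n}\,n!\,n^{n/(2d)}$ labelled graphs with melonic links, for $n$ a multiple of $4d$. Proposition~\ref{prop:glue} with $\theta=0$, followed by Claim~\ref{claim:lists}, gives the matching upper bound.

\begin{coro}\label{coro:exp}
Let $d\geq3$, and assume that $\cC\subset\cS_{d-1}$ contains the melonic graphs and satisfies $|\cC|_m\leq K^m$ for all $m$. Then, for $n$ a multiple of $4d$, the number of coloured triangulations of $d$-manifolds with $n$ labelled simplices and all links in $\cC$ is $n!\,n^{n/(2d)}e^{O(n)}$.
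\end{coro}

For instance, $\cC$ may consist of the melonic spheres together with all spheres whose barycentric subdivision is locally constructible. The exponential bound for the latter is proved in~\cite{BZ}.

\section{The limit of the exponents}

\begin{prop}\label{prop:limit}
For $d\geq5$,
\begin{equation}\label{eq:sandwich}
\sigma_{d-2}\leq\tau_d\leq\alpha_d\leq\min\Big(\frac1{2d}+2\sigma_{d-1},\ \frac{d\sigma_{d-1}+1/2}{d-1}\Big),
\end{equation}
and the last inequality holds for all $d\geq3$. Consequently, in $[0,\infty]$,
$$
\lim_{d\to\infty}\alpha_d=\sup_d\sigma_d=\sup_d\tau_d.
$$
\end{prop}
\begin{proof}
The first inequality is Proposition~\ref{prop:susp}, and the second comes from $\cS_d\subset\cM_d$. By Claim~\ref{claim:links} we have $\cM_d\subset\cG(\cH_{d-1})$. For every $\theta>\sigma_{d-1}$, the family $\cH_{d-1}$ satisfies the hypothesis of Proposition~\ref{prop:glue} with some $K$. Letting $\theta$ decrease to $\sigma_{d-1}$ gives the third inequality.

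The sequence $(\sigma_d)$ is nondecreasing by Proposition~\ref{prop:susp}, so it tends to its supremum. Both $\sigma_{d-2}$ and $(d\sigma_{d-1}+1/2)/(d-1)$ tend to this supremum, and hence so does $\alpha_d$. Finally $\sup_d\tau_d=\sup_d\sigma_d$, because $\tau_d\leq\sigma_d$ for all $d$ and $\sigma_{d-2}\leq\tau_d$ for $d\geq5$.
\end{proof}

\begin{coro}\label{coro:dicho}
The following statements are equivalent:
\begin{enumerate}
\item[(i)] $\alpha_d\to0$ (the conjecture of Chapuy and Perarnau);
\item[(ii)] $\inf_{d\geq3}\alpha_d=0$;
\item[(iii)] for every $d$, the sphere $S^d$ has $n^{o(n)}$ simplicial triangulations with $n$ facets;
\item[(iv)] $\alpha_d=1/(2d)$ for every $d\geq3$.
\end{enumerate}
Moreover, if $d\geq4$ and $S^{d+1}$ has at most exponentially many triangulations, then $M_d(n)=n!\,n^{n/(2d)}e^{O(n)}$.
\end{coro}
\begin{proof}
Clearly (iv) implies (i), and (i) implies (ii). Each $\alpha_d$ is positive, so under (ii) the limit in Proposition~\ref{prop:limit} is zero. This gives (iii), by Remark~\ref{rk:simplicial}. Under (iii) all $\tau_d$ vanish, and hence all $\sigma_d$ vanish. Then~\eqref{eq:sandwich} gives $\alpha_d\leq1/(2d)$, and the lower bound of~\cite{CP} gives (iv).

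For the last assertion, Proposition~\ref{prop:susp} gives $|\cH_{d-1}|_m\leq|\cS_{d+1}|_m\leq K^m$. The upper bound on $M_d(n)$ follows from Proposition~\ref{prop:glue} with $\theta=0$ and from Claim~\ref{claim:lists}. The lower bound is~\cite[Theo.~1]{CP}.
\end{proof}

\section{Unconditional upper bounds}

We now bound the exponents without any hypothesis on spheres. Set
$$
a_d:=\frac{\lfloor d^2/4\rfloor}{2d(d-1)}.
$$

\begin{prop}\label{prop:slope}
For $d\geq3$ we have $\alpha_d\leq(d-2)a_d<(d-1)/8$.
\end{prop}

For $d\geq5$ we have $a_d\leq3/20$, so this is smaller than the upper bound in~\eqref{eq:CP}.

Define the \emph{multiplicity} of an edge as the number of edges with the same endpoints, itself included, and let $\mu(G)$ be the mean multiplicity of the edges of $G$. Thus $\mu(G)=1$ means that two simplices of $X(G)$ never share more than one facet.

\begin{prop}\label{prop:mult}
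For $d\geq4$ and $\mu\geq1$, the family of graphs $G\in\cM_d$ with $\mu(G)\leq\mu$ has exponent at most $776\mu$.
\end{prop}

Both statements rest on the fact that a manifold has many faces. Let $\bar\kappa_r$ denote the mean of $\kappa_I$ over the sets $I$ of $r$ colours.

\begin{lem}\label{lem:faces}
Let $d\geq3$ and let $G\in\cM_d$ have $n$ vertices. Then
$$
\bar\kappa_2\geq\Big(\frac12-2a_d\Big)n\geq\frac n4-\frac n{4(d-1)}.
$$
\end{lem}
\begin{proof}
Let $R$ be a link of $G$. By Claim~\ref{claim:links}, the cells of $X(R)$ form a Gorenstein* simplicial poset of rank $d$. Its $h$-vector $(h_0,\dots,h_d)$ is defined by the condition that, for $0\leq r\leq d$, the number of cells with $d-r$ vertices is $\sum_jh_j\binom{d-j}r$. This is also the number of residues of $R$ with $r$ colours. By Stanley~\cite{St}, the $h$-vector of such a poset satisfies $h_j=h_{d-j}\geq0$.

Sum these vectors over the links that omit a given colour, and average over that colour. We obtain numbers $\eta_j=\eta_{d-j}\geq0$ with sum $n$, such that
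$$
\bar\kappa_2=\sum_j\eta_j\frac{(d-j)(d-j-1)}{d(d-1)}
=\sum_j\eta_j\Big(\frac12-\frac{j(d-j)}{d(d-1)}\Big).
$$
The second expression results from averaging the terms $j$ and $d-j$. It remains to use $j(d-j)\leq\lfloor d^2/4\rfloor$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:slope}}
We use two facts from~\cite[Sec.~3]{CP} on labelled graphs with three colours and $n$ vertices, all of whose components encode $2$-spheres. First, there are at most $K^nn!$ of them. Second, once the edges of two colours $a,b$ and the number $\kappa_{abc}$ are given, there are at most $2^{5n}n^{\kappa_{ab}-\kappa_{abc}}$ choices for the edges of the third colour $c$.

Let $G\in\cM_d$. Its residues with three colours encode $2$-spheres, so the Euler relation gives $3\bar\kappa_2=n/2+2\bar\kappa_3$. By Lemma~\ref{lem:faces},
$$
\bar\kappa_2-\bar\kappa_3=\frac n4-\frac{\bar\kappa_2}2\leq a_dn.
$$
By averaging, there are distinct colours $a,b,c_0$ such that
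$$
\sum_{c\notin\{a,b,c_0\}}(\kappa_{ab}-\kappa_{abc})\leq(d-2)a_dn.
$$
To specify $G$ with labelled vertices, we give $a,b,c_0$ and the numbers $\kappa_{abc}$ (polynomially many choices), then the edges of colours $a,b,c_0$, and then each remaining colour. By the two facts above there are at most $(K')^n\,n!\,n^{(d-2)a_dn}$ possibilities. Finally $(d-2)a_d\leq d(d-2)/(8(d-1))<(d-1)/8$.

\subsection{Proof of Proposition~\ref{prop:mult}}
Let $G\in\cM_d$ have $n$ vertices and satisfy $\mu(G)\leq\mu$. A \emph{corner} is a triple $(v,a,b)$ made of a vertex and two distinct colours. It is \emph{square} if the $\{a,b\}$-face through $v$ has length $4$. Let $q$ be the proportion of corners that are not square.

\begin{claim}\label{claim:q}
We have $(d-1)q\leq4\mu-1$.
\end{claim}
\begin{proof}
The proportion of corners lying in faces of length $2$ is $s=(\mu(G)-1)/d$. The other non-square corners lie in faces of length at least $6$. The mean over all corners of the inverse length of the face is $\bar\kappa_2/n$, so
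$$
\frac{\bar\kappa_2}n\leq\frac s2+\frac{1-q}4+\frac{q-s}6=\frac14+\frac s3-\frac q{12}.
$$
Lemma~\ref{lem:faces} then gives $q\leq4s+3/(d-1)$.
\end{proof}

Call an $I$-residue a \emph{cube} if it is the Cayley graph of $(\mathbb Z/2)^I$ for the standard generators.

\begin{claim}\label{claim:cube}
Let $r\in\{3,4\}$. For a uniform vertex $v$ and an independent uniform set $I$ of $r$ colours, the $I$-residue of $v$ is a cube with probability at least $1-96q$.
\end{claim}
\begin{proof}
For $S\subset I$, let $v_S$ be reached from $v$ by following the colours of $S$ in increasing order. Given $I$, each $v_S$ is uniform. Hence, except with probability at most $2^r\binom r2q\leq96q$, all corners $(v_S,a,b)$ with $a,b\in I$ are square. Assume that this holds.

We check by induction on $|S|$ that $v_Sa=v_{S\cup\{a\}}$ for $a\in I\setminus S$. This is clear if $a$ exceeds all elements of $S$. Otherwise let $b=\max S$ and $S'=S\setminus\{b\}$. Then $v_Sa=v_{S'}ba=v_{S'}ab=v_{S\cup\{a\}}$.

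So the residue of $v$ is the Cayley graph of a quotient $(\mathbb Z/2)^I/C$. The subgroup $C$ has no element of odd weight, since $G$ is bipartite. It has no element of weight $2$, since the faces have length $4$. If $C\neq0$, then $r=4$ and $C$ is generated by $(1,1,1,1)$. The residue would then encode the antipodal quotient of the boundary of the $4$-dimensional cross-polytope, that is, $\mathbb{RP}^3$. As $d\geq4$, this contradicts Claim~\ref{claim:links}.
\end{proof}

Now fix an order on the colours. Two edges of colour $k$ are called \emph{opposite} if they lie on a face of length $4$ whose other colour precedes $k$. A \emph{class} is an equivalence class of the relation generated by opposition.

\begin{claim}\label{claim:classes}
For some order on the colours, the total number of classes is at most $776\mu n$.
\end{claim}
\begin{proof}
Choose the order uniformly at random. For $2\leq t\leq d$, let $k$ be the colour that has $t$ predecessors. Let $v$ be a uniform vertex, and let $N$ be the size of the class of the edge of colour $k$ at $v$. The expected number of classes of colour $k$ is $\frac n2\,\mathbb E[1/N]$.

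Let $(a,b)$ and $(a',b')$ be independent uniform pairs of distinct predecessors of $k$. Say that $(a,b)$ is \emph{good} if the corners $(v,k,a)$ and $(va,k,b)$ are square. In that case the edge of colour $k$ at $vab$ is in the same class as the one at $v$. Since $vab$ is on the same side of the bipartition as $v$, distinct vertices $vab$ give distinct edges. Given $v$ and the order, let $g$ be the probability that $(a,b)$ is good, and let $c$ be the probability that $vab=va'b'$. The Cauchy--Schwarz inequality gives $g^2\leq Nc$. Distinguishing the cases $g\geq1/2$ and $g<1/2$, we obtain
$$
1/N\leq4c+2(1-g).
$$

Each of the corners $(v,k,a)$ and $(va,k,b)$ is uniform, so $\mathbb E[1-g]\leq2q$. The event $\{a,b\}=\{a',b'\}$ has probability $2/(t(t-1))$. Outside this event, $I=\{a,b,a',b'\}$ has $3$ or $4$ elements, and it is uniform given its size. The equality $vab=va'b'$ is then impossible if the $I$-residue of $v$ is a cube. By Claim~\ref{claim:cube}, $\mathbb E[c]\leq2/(t(t-1))+96q$, and therefore
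$$
\mathbb E[1/N]\leq\frac8{t(t-1)}+388q.
$$
The first two colours have at most $n$ classes together. Summing over $t$, the expected total number of classes is at most $(5+194(d-1)q)n$. By Claim~\ref{claim:q} this is less than $776\mu n$.
\end{proof}

It remains to encode $G$, with labelled vertices. We record which vertices are black, the order of Claim~\ref{claim:classes}, the set of square corners, and one edge of each class. Specifying the colours and black endpoints of these edges costs an exponential factor, and their white endpoints cost at most $n^{776\mu n}$. The colours are then recovered one after the other: if the corner $(v,k,a)$ is square and $a$ precedes $k$, then $(va)k=(vk)a$, so one edge determines its whole class. Hence there are at most $K^nn^{776\mu n}$ such graphs, which proves the proposition.

\section{Concluding remarks and perspectives}

We have shown that, in the limit of large dimension, manifolds have the same growth exponent as spheres. Either $\alpha_d=1/(2d)$ in every dimension $d\geq3$, or some sphere has at least $n^{cn}$ triangulations for some $c>0$ and infinitely many $n$, in which case $\alpha_d$ stays bounded away from zero. Deciding between the two cases remains open.

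A possibly easier problem is to show that $\alpha_d$ is bounded, or at least that $\alpha_d=o(d)$. By Proposition~\ref{prop:mult}, the latter can only fail because of graphs whose mean edge multiplicity is of order $d$. The iterated suspensions of Proposition~\ref{prop:susp} are of this kind, but their exponent does not increase with the dimension. It would be interesting to understand how far a manifold with large multiplicities can be from such a suspension.

\end{document}
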